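# Identifying the Effect of a Public Health Intervention on Transmission from the Order in Which Interventions Are Adopted

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimates of how much a non-pharmaceutical intervention (NPI) reduces transmission usually rely on external values for the generation interval and the reporting delay, and on the absence of unmeasured confounding. We show that neither is needed when regions adopt several NPIs close together and in varying order. If the NPI of interest immediately multiplies transmission by a factor $\theta$, then $\theta$ is the limit of a ratio of two contrasts in adoption dates, computed from a downstream outcome such as reported deaths. The epidemic dynamics, contact network, testing process and delays are left unspecified. Under sequential ignorability, two NPIs identify $\theta$ and one does not. When adoption depends on unmeasured factors in a way that is Lipschitz in time, three NPIs identify $\theta$ and two do not. For rougher confounding we give the exact number required. We construct asymptotically exact confidence sets from a single epidemic with unrestricted transmission between regions. For $n$ independent regions, the estimator attains the minimax rates $n^{-1/5}$ and $n^{-1/6}$ in the two settings. In a daily survival-convolution model with ignorable adoption, the rate is $n^{-1/2}$.

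## 1 Introduction

During the COVID-19 pandemic, governments closed schools and businesses, restricted gatherings and issued stay-at-home orders, often within days of each other. How much each of these non-pharmaceutical interventions (NPIs) reduced transmission remains disputed. Influential estimates (Flaxman et al., 2020; Brauner et al., 2021) are based on the assumption that an NPI multiplies the reproduction number $R_t$ by a fixed factor from the day it is adopted. Conclusions about these factors can depend strongly on the rest of the model (Soltesz et al., 2020; Sharma et al., 2020).

The first difficulty is the outcome. Infections are not observed, and $R_t$ is reconstructed from reported counts using a generation interval, a reporting delay and a model for testing (Cori et al., 2013; Goldwasser et al., 2026). The same growth in cases corresponds to different values of $R_t$ under different generation intervals (Wallinga and Lipsitch, 2007). Randomizing the date of an NPI would not remove this problem.

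The second difficulty is causal. Xie et al. (2021) compare reconstructed reproduction numbers between states that have and have not yet adopted an NPI, with propensity score weights. They assume that there is no unmeasured confounding and that no other NPI falls in the comparison window. They name further confounders, interference between states and interactions between NPIs as unresolved issues. Callaway and Li (2023) show that parallel trends is generally incompatible with epidemic dynamics, and use unconfoundedness instead. Bong et al. (2024) estimate the parameters of a specified epidemic model under sequential ignorability. Yet governments act on information that analysts lack, and people change their behavior voluntarily at the same time (Goolsbee and Syverson, 2021). General results on unknown interference concern randomized assignments and require the interference to be sparse or to decay (Sävje et al., 2021; Leung, 2022).

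Co-occurring interventions are usually regarded as a further source of bias (de Chaisemartin and D'Haultfœuille, 2023). We use them as the source of identification, building on four earlier ideas. Regression kink designs separate a causal change of slope from smooth selection (Card et al., 2015). The timing-of-events method uses the behavior of two event times near the diagonal (Abbring and van den Berg, 2003). An unknown amount of exposure can cancel from a ratio of vaccine contrasts (Stensrud and Smith, 2023). Finally, a small change in a percolation model acts through its pivotal edges (Russo, 1981). We know of no earlier result that identifies the effect of an NPI on transmission with both the epidemic model and the confounders unspecified.

This paper makes four contributions. First, we identify the multiplicative effect of an NPI from the order in which it and other NPIs are adopted, without reconstructing $R_t$. Second, we give an estimator and confidence sets that remain valid when all regions belong to one interacting epidemic. Third, we determine exactly how many NPIs are needed, and we establish minimax rates in the two basic cases. Lastly, we estimate heterogeneity of treatment effect (HTE), and we obtain an exact formula with root-$n$ estimation in the survival-convolution model of Xie et al. (2021).

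## 2 Method for Identifying Intervention Effects

### 2.1 Outcome measure and transmission model

There are $n$ regions and $p+1$ interventions. Intervention $0$ is the *target*, and interventions $1,\dots,p$ are called *probes*. Region $i$ adopts them at dates $T_i=(T_{i0},\dots,T_{ip})$, which may be infinite. Time is scaled so that the study period is $[0,1]$.

Region $i$ has a finite set $\mathcal C_i$ of potential contacts. A contact $c$ has a time $u_c$ and a set $B_c\subset\{0,\dots,p\}$ of interventions that would prevent it. It takes place if and only if $u_c<T_{ik}$ for every $k\in B_c$. Let $\mathcal A$ be the set of contacts that take place in all regions, and let $\beta_c=I(0\notin B_c)$ indicate that $c$ survives the target.

Let $W$ collect the other exogenous variables. It contains the sets $\mathcal C_i$, the times $u_c$ and the sets $B_c\setminus\{0\}$. It may also contain who meets whom, latent periods, weather, testing capacity and political preferences. Neither $\mathcal A$ nor $W$ has to be observed.

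The outcome $Y_i\in[-1,1]$ is any downstream quantity, such as reported deaths per capita. Given $W$ and the whole history, the $Y_i$ are independent, and the distribution of $Y_i$ depends only on $(T_i,\mathcal A,W)$. Write $y_i(T_i;\mathcal A,W)$ for its mean. Any function of $(\mathcal A,W)$ with values in $[-1,1]$ is allowed. In particular, the dependence on $\mathcal A$ is unrestricted, so it can express depletion of susceptibles, behavioral feedback, reporting delays and transmission between any two regions.

The hazard $\lambda_{ik}(u)$ of adopting intervention $k$ is a function of $W$, of the earlier adoption dates of region $i$, and of the contacts that took place anywhere before $u$. Adoption occurs when the cumulative hazard reaches an independent standard exponential variable, called a *clock*. For $t\in[0,1]^{p+1}$, define

$$f_i(t;\mathcal A,W)=\prod_{k=0}^p\lambda_{ik}(t_k)\exp\Big\{-\int_0^{t_k}\lambda_{ik}(u)\,du\Big\},$$

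where the hazards are evaluated with dates $t$ and contact set $\mathcal A$.

### 2.2 Intervention effect and assumptions

Let $N_i(J)$ be the number of potential contacts of region $i$ in an interval $J$, and write $N^{[1]}=N$ and $N^{[2]}=N(N-1)$. Fix constants $L,\Lambda\ge1$. We use the following assumptions.

**(a)** For distinct regions $i_1,\dots,i_m$, intervals $J_1,\dots,J_m$ and $r_1,\dots,r_m\in\{1,2\}$,
$$E\prod_l N_{i_l}(J_l)^{[r_l]}\le\prod_l(\Lambda|J_l|)^{r_l}.$$

**(b)** Given $W$, the $\beta_c$ are independent Bernoulli$(\theta)$ variables.

**(c)** For some $\alpha\in(0,1]$ and every $i,\mathcal A,W$, we have $f_i\le L$, and $G_i=y_if_i$ satisfies, on $[0,1]^{p+1}$,
$$|G_i(t)-G_i(t')|\le L\max_k|t_k-t_k'|^\alpha,\qquad|\delta_1\cdots\delta_pG_i(t)|\le L\prod_{k=1}^p|t_k-t_k'|^\alpha .$$
Here $\delta_k$ denotes the change on replacing $t_k$ by $t_k'$.

**(c′)** The mean $y_i$ does not depend directly on $t$. The function $f_i$ is known, depends only on recorded data, and is at least $1/L$ on $[0,1]^{p+1}$.

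Assumption (a) says that potential contacts do not pile up at an instant. It holds if, given an arbitrary environment, they follow independent Poisson processes with rates at most $\Lambda$.

Assumption (b) is the usual multiplicative model, a form of independent action in the sense of Bliss (1939). Adopting the target multiplies the infection rate, and hence the instantaneous reproduction number, by $\theta$. The probes need not act multiplicatively, and their effects may vary arbitrarily with $W$.

Assumptions (c) and (c′) are alternatives. Assumption (c′) is sequential ignorability with positivity. Assumption (c) places no condition on what is measured. For example, suppose that $y_i$ does not depend directly on $t$, and that the hazards do not depend directly on earlier adoptions. Then (c) holds whenever the hazards are uniformly bounded and uniformly $\alpha$-Hölder in time, because a mixed difference of a product is a product of differences. The hazards may be driven by unobserved infections or by the causes of voluntary distancing. Assumption (c) also permits a smooth direct effect of a region's dates on its own reporting.

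To treat both cases together, set
$$w_i=1,\quad G_i=y_if_i,\quad\nu=\min(\alpha,p\alpha-1)\qquad\text{under (c)},$$
$$w_i=1/f_i(T_i;\mathcal A,W),\quad G_i=y_i,\quad\nu=1\qquad\text{under (c′)}.$$

We next define an estimand that does not require (b). For $c\in\mathcal C_i$ with $u_c\in[0,1]$, suppose that region $i$ adopts all interventions at time $u_c$ while the other regions follow their own rules. Let $\Delta_c$ be the value of $G_i(u_c,\dots,u_c;\mathcal A,W)$ when $c$ takes place, minus its value when $c$ does not. Thus $\Delta_c$ is the total consequence of one contact for the outcome, multiplied under (c) by the adoption density.

Let $\mathcal C_i^*$ be the set of contacts of region $i$ in $[0,1]$ that every probe prevents, and put
$$\Gamma^L=\frac1n\sum_iE\sum_{c\in\mathcal C_i^*}\Delta_c,\qquad\Gamma^E=\frac1n\sum_iE\sum_{c\in\mathcal C_i^*}\beta_c\Delta_c,\qquad\theta^*=\frac{\Gamma^E}{\Gamma^L}.$$
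When all $\Delta_c\ge0$, $\theta^*$ is the fraction of these contacts that survive the target, weighted by their consequences. Since $\Delta_c$ does not involve $\beta_c$, assumption (b) gives $\theta^*=\theta$ whenever $\Gamma^L\ne0$, whatever the signs of the $\Delta_c$.

### 2.3 Inference procedure for the intervention effect

Choose a bandwidth $h\le1/8$. For $s\in[0,1-4h]$, divide $(s,s+4h]$ into four consecutive intervals $J_1(s),\dots,J_4(s)$ of length $h$. Let $\psi_s$ equal $-1$ on $J_2(s)$, $+1$ on $J_3(s)$ and $0$ elsewhere. Define
$$g^E(t)=h^{-(p+2)}\int_0^{1-4h}I\{t_0\in J_1(s)\}\prod_{k=1}^p\psi_s(t_k)\,ds,$$
and define $g^L$ in the same way with $J_4(s)$ in place of $J_1(s)$. The estimator is
$$\widehat\theta=\frac{D^E}{D^L},\qquad D^z=\frac1n\sum_{i=1}^nY_iw_ig^z(T_i),\quad z\in\{E,L\}.$$

For $p=2$, each $D^z$ is a difference in differences between slightly later and slightly earlier adoption of the two probes. The numerator uses regions that adopted the target early, just before the probes. The denominator uses regions that adopted it late, just after them.

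Delaying both probes lets through some contacts that delaying only one would not. Their effect on the outcome is of order $h$, with an unknown coefficient determined by the epidemic and by reporting. If the target is already in force, a fraction $\theta$ of these contacts remain, so the unknown coefficient cancels in the ratio. Lipschitz selection contributes only order $h^2$ to a difference in differences.

Throughout, $C$ denotes a constant that depends only on $p,L,\Lambda$.

**Theorem 1.** *Assume (a), and either (c) with $p\alpha>1$ or (c′) with $p\ge1$. Then*
$$\Big|E D^z-\frac{2}{p+1}\Gamma^z\Big|\le Ch^\nu,\qquad z\in\{E,L\}.$$
*If $\Gamma^L\neq0$, then $\theta^*=\lim_{h\to0}ED^E/ED^L$ is identified from the distribution of $(T_i,Y_i,w_i)_{i\le n}$. Under (b), this limit is $\theta$.*

The next theorem concerns a single realization of the epidemic. The model may change with $n$, provided that $p,\alpha,L,\Lambda$ stay fixed. Let
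$$\xi_i(\vartheta)=Y_iw_i\{g^E(T_i)-\vartheta g^L(T_i)\}.$$

**Theorem 2.** *Assume (a), (b), and either (c) with $p\alpha>1$ or (c′) with $p\ge1$.*

*(i) For every $n$ and every $h\le1/8$,*
$$E(D^E-\theta D^L)^2\le C\Big(h^{2\nu}+\frac1{nh^{p+2}}\Big).$$
*Hence $h\asymp n^{-1/(2\nu+p+2)}$ gives $|\widehat\theta-\theta|=O_p(n^{-\nu/(2\nu+p+2)})/|D^L|$.*

*(ii) Suppose that $nh^{p+2}\to\infty$, that $nh^{p+2+2\nu}\to0$, and that $V=h^{p+2}n^{-1}\sum_i\xi_i(\theta)^2$ is bounded away from zero in probability. Then*
$$\frac{\sum_i\xi_i(\theta)}{\{\sum_i\xi_i(\theta)^2\}^{1/2}}\ \xrightarrow{d}\ N(0,1).$$

Following Fieller (1954), an asymptotically exact 95% confidence set is therefore
$$\Big\{\vartheta:\ \Big|\sum_i\xi_i(\vartheta)\Big|\le1.96\Big(\sum_i\xi_i(\vartheta)^2\Big)^{1/2}\Big\}.$$
It is computed as if the regions were independent, although every outcome may depend on every contact in every region.

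**Remark 1.** The denominator $D^L$ is observed. For independent regions and $nh^{p+2}\to\infty$, it differs from $2\Gamma^L/(p+1)$ by $o_p(1)$. Under unrestricted interference it need not converge, and the confidence set does not require it to. The condition on $V$ can also be examined, since $V\ge h^{p+2}n^{-1}\sum_i\xi_i(0)^2$.

**Remark 2.** Assumption (b) is what makes $\theta^*$ an effect on all transmission. Without it, Theorem 1 describes only the contacts that all probes prevent. For example, a target that prevents none of those contacts has $\theta^*=1$, even if it prevents many others.

### 2.4 Number of interventions required and optimal rates

The conditions on $p$ in Theorem 1 cannot be weakened, and the rates in the two basic cases cannot be improved.

**Theorem 3.** *Fix $L,\Lambda\ge2$. Consider independent and identically distributed regions for which $(T_i,Y_i,w_i)$ are recorded.*

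*(i) Consider either (c′) with $p=0$, or (c) with $p\ge1$ and $p\alpha\le1$. In each case there is a single distribution of the recorded data that arises, for every $\theta\in[0,1/2]$, from a model that also satisfies (a), (b) and $\Gamma^L\ge1/16$. For $p=1$, this is so even when $f_i$ is linear in $t$ and $y_i$ does not depend directly on $t$.*

*(ii) Consider either (c′) with $p=1$, or (c) with $p=2$ and $\alpha=1$. Let $\mathcal P$ be the class of such models that satisfy (a), (b) and $\Gamma^L\ge1/8$. Then*
$$\inf_{\widetilde\theta}\sup_{\mathcal P}E(\widetilde\theta-\theta)^2\asymp n^{-2/(p+4)}.$$
*The rate is attained by $\widehat\theta$ truncated to $[0,1]$, with $h\asymp n^{-1/(p+4)}$.*

Together, Theorems 1 and 3 give the smallest number of interventions, counting the target, that identifies $\theta$ throughout each class when $\Gamma^L\ne0$.

| Adoption mechanism | Interventions required | Minimax root mean squared error |
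|---|---|---|
| Sequentially ignorable, (c′) | $2$ | $n^{-1/5}$ |
| Confounded, (c) with $\alpha=1$ | $3$ | $n^{-1/6}$ |
| Confounded, (c) with $\alpha<1$ | $\lfloor1/\alpha\rfloor+2$ | not determined here |

### 2.5 Estimation of HTE by regression

Let $Z_i$ be a recorded vector of moderators of fixed dimension, which is a function of $W$ with entries in $[-1,1]$. Replace (b) by the assumption that, given $W$, the $\beta_c$ are independent with mean $\theta^TZ_i$ for $c\in\mathcal C_i$. Let $\widehat\theta$ solve $\sum_iZ_i\xi_i(\widehat\theta^TZ_i)=0$, and let $M=n^{-1}\sum_iZ_iZ_i^TY_iw_ig^L(T_i)$.

**Corollary 1.** *Under the remaining assumptions of Theorem 2 and with the bandwidth in its part (i), $\|\widehat\theta-\theta\|\le\|M^{-1}\|\,O_p(n^{-\nu/(2\nu+p+2)})$ whenever $M$ is invertible.*

## 3 Analysis of Standard Epidemic Models

Stochastic compartmental models on a network fit Section 2 directly. Give each ordered pair of persons a Poisson process of potential contacts over a finite horizon, and assign each contact to the region of its recipient. Let a contact that takes place transmit the infection with a probability determined by the disease states and the history. Put the required random numbers in $W$. If each intervention $k$ prevents each contact independently with probability $1-\theta_k$, the infection hazards are multiplied by the product of the $\theta_k$ in force. Then (b) holds, and (a) holds when the total contact rate in each region is at most $\Lambda$.

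The constants in Theorems 1 and 2 grow with $\Lambda$, because nothing is assumed about how contacts combine. We now give two results for large populations in which $\Lambda$ plays no role.

Consider first the daily survival-convolution model used by Xie et al. (2021). New infections satisfy
$$N_i(u+1)=a_i(u)\sum_{m\ge0}N_i(u-m)S_i(m+1),\qquad a_i(u)=a_i^0(u)\,\theta^{I(T_{i0}\le u)}\,\theta_{1i}^{I(T_{i1}\le u)}.$$
Let the conditional mean of $Y_i$ be a linear combination of the daily infections. The baseline rates $a_i^0$, the survival function $S_i$, the probe effect $\theta_{1i}$, the initial infections and the reporting coefficients are exogenous, random, region-specific and unknown. Let $m(t_0,t_1)$ be the mean outcome, assumed finite, when the dates are set to $(t_0,t_1)$.

**Theorem 4.** *For every day $s$,*
$$m(s,s+1)-m(s,s)=\theta\,\{m(s+1,s+1)-m(s+1,s)\}.\tag{1}$$
*Suppose that the regions are independent and identically distributed and that the potential outcomes have finite variance. Suppose also that adoption is sequentially ignorable, with known probabilities for these date pairs that are bounded away from zero. Sum (1) over a fixed set of days, and replace each $m$ by its inverse probability weighted mean. If the summed bracket is nonzero, the resulting ratio estimator of $\theta$ is root-$n$ consistent and asymptotically normal.*

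Thus the generation interval and reporting delay are not needed to estimate $\theta$ in this model.

For confounded adoption in a large population, take $p=2$ and write $a_t(u)=\theta^{I(t_0\le u)}\theta_1^{I(t_1\le u)}\theta_2^{I(t_2\le u)}$, with all three factors in $[0,1]$.

**Proposition 1.** *Suppose that the regions are independent and identically distributed, that $|Y_i|\le1$, and that $T_i$ has density at most $L$ on $[0,1]^3$. Suppose that $E\{Y_ig(T_i)\}=\int g(t)F(a_t,t)\,dt$ for all bounded $g$ supported on this cube. Assume that $F$ is Fréchet differentiable on $L^1[0,1]\times\mathbb R^3$, with a derivative that is $L$-Lipschitz on $\{0\le a\le1\}\times[0,1]^3$. Then Theorem 2(i) holds with $w_i=1$, $\nu=1$ and a constant that depends only on $L$.*

For example, let per capita incidence solve $N(u)=a(u)\{\mu(u)+\int_0^uK(u,v)N(v)\,dv\}$, and let the mean outcome be $\int_0^1r(u)N(u)\,du$. Suppose that the unobserved random functions $\mu,K,r$ are bounded by $\kappa$. Iterating the equation gives a series whose $m$th term is a symmetric $m$-linear form in $a$ of norm at most $\kappa^{m+1}/m!$. The proposition therefore applies if the density of the dates given $(\mu,K,r)$ is uniformly bounded together with its first and second derivatives. The constant does not involve the population size.

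## 4 Discussion

We have shown that the order of nearly simultaneous interventions identifies their multiplicative effects on transmission. One probe replaces knowledge of the epidemic and of the reporting process. A second probe replaces the assumption of no unmeasured confounding, provided that selection is Lipschitz in time. The results also suggest a simple design for future epidemics. If two measures are to be introduced anyway, randomizing each between two consecutive days supplies the four cells of (1), and no region forgoes either measure.

The method has limitations. It needs an abrupt effect, overlap between the contacts that the probes prevent, and many regions with close adoption dates in different orders. Assumption (c) generally fails when measures are bundled in one decree or when one instantly triggers another. A region's dates may affect other regions only through contacts. The rates in Theorem 3 indicate that fifty states are too few, and that county or municipal data would be required. We have not analyzed data here. Optimal rates for $\alpha<1$ remain open, as does inference under unrestricted interference with constants that do not depend on population size.

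## Appendix A: Proof of Theorem 1

**The density of the dates.** Let $Q$ be a set of regions. Condition on $W$, on all $\beta_c$, and on the clocks of the regions outside $Q$. If we prescribe which contacts take place in the regions of $Q$, the rest of the system is determined by running it forward in time. Denote the resulting full contact set by $\mathcal A(A_Q)$, where $A_Q$ is the prescribed set. Its part before time $u$ depends only on the part of $A_Q$ before $u$.

Conditionally, the dates of the regions in $Q$ therefore form a counting process whose intensities are deterministic functions of its own past. The joint density of the jump times of such a process is the product of the intensities at the jumps, times the exponential of minus the integrated total intensity (Jacod, 1975; Andersen et al., 1993, Section II.7). On the product of the unit cubes, this density is
$$\prod_{i\in Q}f_i\big(t_i;\mathcal A(A_Q(t)),W\big),\tag{A.1}$$
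where $A_Q(t)$ is the set of contacts that take place in $Q$ under dates $t=(t_i)_{i\in Q}$.

**One window.** Fix a region $i$ and a window $J=(s,s+4h]$, and let $N=N_i(J)$. For $t\in J^{p+1}$, the contacts of region $i$ outside $J$ that take place form the set
$$A^J=\{c:u_c\le s\}\cup\{c:u_c>s+4h,\ B_c=\emptyset\},$$
which does not depend on $t$. Let $A_t$ be the set of its contacts inside $J$ that take place.

Consider functions $H(A,t)$ of a set $A$ of potential contacts in $J$ and of $t\in J^{p+1}$. Let $\delta$ be the mixed difference with step $h$ in each of $t_1,\dots,t_p$. Let $\|H\|$ be the supremum of the absolute values of the linear functionals
$$H(A,t),\qquad h^{-\nu}\{H(A,t)-H(A,t')\},\qquad h^{-1-\nu}\delta H(A,t),\tag{A.2}$$
over all arguments for which they are defined. Each functional involves only one set $A$.

For fixed $\mathcal A$ and $W$, these functionals applied to $G_i$ are at most $4L$ in absolute value. Under (c), this follows from $\nu\le\alpha$ and $1+\nu\le p\alpha$. Under (c′), the last two vanish. Define
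$$\mathcal L^EH=h^{-(p+1)}\int I\{t_0\in J_1(s)\}\prod_{k=1}^p\psi_s(t_k)\,H(A_t,t)\,dt,$$
and define $\mathcal L^L$ with $J_4(s)$ in place of $J_1(s)$. Put
$$\beta_c^E=\beta_c,\qquad\beta_c^L=1,\qquad d_s(u)=\Big(1-\frac{|u-s-2h|}{h}\Big)_+,\qquad\rho(N)=N^{[2]}+h^\nu N+h^{1+\nu}.$$

**Lemma 1.** *With $\mathbf 1=(1,\dots,1)$,*
$$\Big|\mathcal L^zH-\sum_{c\in\mathcal C_i^*,\,u_c\in J}\beta_c^z\,d_s(u_c)^p\{H(\{c\},u_c\mathbf 1)-H(\emptyset,u_c\mathbf 1)\}\Big|\le C\rho(N)\|H\|.$$

*Proof.* We have $|\mathcal L^zH|\le2^p\|H\|$, and the sum is at most $2N\|H\|$ in absolute value. This proves the claim for $N\ge2$.

For $N\le1$, write
$$H(A_t,t)=H(\emptyset,t)+I(c\in A_t)\{H(\{c\},t)-H(\emptyset,t)\},$$
where $c$ is the only potential contact in $J$, and the second term is absent if $N=0$. Integrating the first term against $\prod_k\psi_s(t_k)$ gives the integral of $\delta H(\emptyset,t)$ over $J_2(s)^p$. It therefore contributes at most $h^{1+\nu}\|H\|$. In the second term, replacing $t$ by $u_c\mathbf 1$ inside the braces costs at most $2^{p+1}h^\nu\|H\|$.

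It remains to integrate $I(c\in A_t)=\prod_{k\in B_c}I(t_k>u_c)$. For a probe $k\notin B_c$, the integral over $t_k$ is $\int\psi_s=0$. For a probe $k\in B_c$, it is $h\,d_s(u_c)$. If $d_s(u_c)>0$, then $u_c$ lies after $J_1(s)$ and before $J_4(s)$, so the integral over $t_0$ is $h\beta_c^z$. $\square$

**Completion of the proof.** Apply (A.1) with $Q=\{i\}$, and let $H_s(A,t)=G_i(t;\mathcal A(A^J\cup A),W)$. Then $\|H_s\|\le4L$ and
$$E\{Y_iw_ig^z(T_i)\}=h^{-1}\int_0^{1-4h}E(\mathcal L^zH_s)\,ds.$$
If $N=1$, the difference in braces in Lemma 1 is exactly $\Delta_c$. If $N\ge2$, replacing each such difference by $\Delta_c$ costs at most $CN^{[2]}$. By (a) and $\nu\le1$, we have $E\rho(N)\le Ch^{1+\nu}$. Hence
$$E\{Y_iw_ig^z(T_i)\}=E\sum_{c\in\mathcal C_i^*}\beta_c^z\Delta_c\,h^{-1}\int_0^{1-4h}d_s(u_c)^p\,ds+O(h^\nu).$$
The factor $h^{-1}\int d_s(u_c)^p\,ds$ equals $2/(p+1)$ for $u_c\in[3h,1-3h]$, and it lies between $0$ and $2/(p+1)$ otherwise. The two boundary intervals contain at most $6\Lambda h$ potential contacts in expectation, and $|\Delta_c|\le2L$. Averaging over $i$ proves the theorem. $\square$

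## Appendix B: Proofs of Theorem 2 and Corollary 1

We allow the $\beta_c$, $c\in\mathcal C_i$, to have a conditional mean $\theta_i\in[0,1]$ that is a function of $W$, and we write $\xi_i=\xi_i(\theta_i)$. The functions $g^E$ and $g^L$ have disjoint supports. Each is bounded by $h^{-(p+1)}$ and is supported on a set of volume at most $(3h)^p$. Thus
$$\int|g^E-\theta_ig^L|^r\,dt\le2(3h)^ph^{-r(p+1)}.\tag{B.1}$$

**Lemma 2.** *Let $P$ and $Q$ be disjoint sets of regions, and let $r_j\ge2$ be integers for $j\in Q$. Then*
$$\Big|E\prod_{i\in P}\xi_i\prod_{j\in Q}\xi_j^{r_j}\Big|\le(Ch^\nu)^{|P|}\prod_{j\in Q}C^{r_j}h^{p-r_j(p+1)},$$
*where $C$ does not depend on $P$, $Q$ or the $r_j$.*

*Proof.* For each $i\in P$, write $\xi_i$ as $h^{-1}$ times an integral over the start $s_i$ of its window, and fix these windows. Condition on $W$ and on the clocks of the regions outside $P\cup Q$. Condition also on all $\beta_c$, except those of the contacts of each $i\in P$ that lie inside its own window.

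Let $\mathcal M_i$ be the operator $\mathcal L^E-\theta_i\mathcal L^L$ for region $i$, averaged over that region's remaining $\beta_c$. If $H$ does not depend on those variables, the sums in Lemma 1 cancel after averaging, because $E(\beta_c\mid W)=\theta_i$. Therefore
$$|\mathcal M_iH|\le C\rho(N_i)\|H\|,\tag{B.2}$$
where $N_i$ is the number of potential contacts of region $i$ in its window.

Apply (A.1) to $P\cup Q$. The outcomes are conditionally independent, and the remaining $\beta_c$ are independent across regions. For the fixed windows, the conditional expectation is therefore
$$\int\prod_{j\in Q}\{g^E(t_j)-\theta_jg^L(t_j)\}^{r_j}\,\Big(\bigotimes_{i\in P}\mathcal M_i\Big)H\ dt_Q,\tag{B.3}$$
where
$$H\big((A_i,t_i)_{i\in P}\big)=\prod_{i\in P}G_i(t_i;\mathcal A,W)\prod_{j\in Q}E(Y_j^{r_j}\mid T_j=t_j,\mathcal A,W)\,w_j^{r_j}f_j(t_j;\mathcal A,W).$$
Here $\mathcal A$ is generated by the sets $A^{J}\cup A_i$ for $i\in P$, each with its own window, and by the dates $t_Q$. The remaining $\beta_c$ affect the system only through the sets $A_i$. Thus $H$ does not depend on them, as (B.2) requires.

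The functionals (A.2) for one region commute with the operators of all other regions, since they are finite linear combinations of evaluations. Applying (B.2) to one region at a time gives
$$\Big|\Big(\bigotimes_{i\in P}\mathcal M_i\Big)H\Big|\le\prod_{i\in P}\{C\rho(N_i)\}\ \sup\Big|\Big(\bigotimes_{i\in P}\ell_i\Big)H\Big|,$$
where each $\ell_i$ ranges over (A.2).

A choice of the $\ell_i$ fixes every $A_i$, and hence fixes $\mathcal A$. Then $H$ is a product of functions of the separate variables $t_i$. Each factor indexed by $j\in Q$ is at most $L^{r_j}$ in absolute value, under either (c) or (c′). The supremum is consequently at most $(4L)^{|P|}\prod_jL^{r_j}$.

Insert this bound in (B.3) and use (B.1). Expanding the product and using (a) gives $E\prod_{i\in P}\rho(N_i)\le(Ch^{1+\nu})^{|P|}$. The integrals over the $s_i$ contribute a factor of at most $h^{-|P|}$. $\square$

**Proof of Theorem 2(i).** Lemma 2 gives $E\xi_i^2\le Ch^{-(p+2)}$ and $|E\xi_i\xi_j|\le Ch^{2\nu}$ for $i\ne j$. Since $D^E-\theta D^L=n^{-1}\sum_i\xi_i$, the bound follows. The statement about $\widehat\theta$ follows from $\widehat\theta-\theta=(D^E-\theta D^L)/D^L$.

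**Proof of Theorem 2(ii).** Put $X_i=(h^{p+2}/n)^{1/2}\xi_i$ and $U=\sum_iX_i$, so that $V=\sum_iX_i^2$. Expand $E(U^mV^r)$, and group the terms by the partition of the $m+r$ factors into blocks with a common region index. The exponent of a block is its number of $U$-factors plus twice its number of $V$-factors.

By Lemma 2, the sum belonging to a partition is bounded by a product over its blocks. A block with exponent $1$ contributes $C(nh^{p+2+2\nu})^{1/2}$, which tends to zero. A block with exponent $e\ge2$ contributes $C^e(nh^p)^{1-e/2}$, which is bounded for $e=2$ and tends to zero for $e\ge3$.

Only partitions in which every exponent is $2$ survive. There are none if $m$ is odd. If $m$ is even, they pair the $U$-factors and leave each $V$-factor alone, so there are $(m-1)!!$ of them. Each contributes
$$E\sum_{i_1,\dots,i_q\text{ distinct}}X_{i_1}^2\cdots X_{i_q}^2,\qquad q=m/2+r.$$
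The same expansion with $m=0$ shows that this is $EV^q+o(1)$, and that $\limsup EV^q\le C^{2q}$.

All moments of $(U,V)$ are thus bounded. Along any subsequence on which $(U,V)$ converges in distribution, its moments converge, and the limit $V_\infty$ of $V$ is at most $C^2$. The limiting joint moments are those of $(\zeta V_\infty^{1/2},V_\infty)$, where $\zeta$ is standard normal and independent of $V_\infty$. This distribution has a finite moment generating function, so it is determined by its moments. The condition on $V$ gives $V_\infty>0$ almost surely. Hence every subsequential limit of $U/V^{1/2}$ is $N(0,1)$. $\square$

**Proof of Corollary 1.** Multiplying $Y_i$ by an entry of $Z_i$ preserves the assumptions. Lemma 2 with $\theta_i=\theta^TZ_i$ gives the bound of Theorem 2(i) for each entry of $n^{-1}\sum_iZ_i\xi_i(\theta^TZ_i)$. This vector equals $M(\widehat\theta-\theta)$. $\square$

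## Appendix C: Proof of Theorem 3

**A family of models.** Each region has two potential contacts, at independent times $v\sim U(0,1)$ and $x\sim U(-1,1)$. Every probe prevents both contacts, and the target acts as in (b). Assumption (a) holds with $\Lambda=2$.

Let $\eta$ be an independent unobserved sign, equal to $\pm1$ with equal probability. Give the dates the density $f(t)=1+\eta\sigma(t)$ on the unit cube, where $\int\sigma=0$ and $|\sigma|<1$. Any positive density on the cube arises from hazards of the form allowed in Section 2.1.

Let $I_v$ and $I_x$ indicate that the two contacts take place. Put $\chi(y)=(4-6y)I(0<y<1)$, and let $Y$ be Bernoulli with mean
$$b+\pi I_v+2\kappa\,\chi\{(v-x)/h\}I_vI_x+\eta/8 .$$
This lies in $[0,1]$ for all parameter values used below, and it does not depend directly on $t$.

The marginal distribution of $T$ is uniform, and $E(\eta\mid T=t)=\sigma(t)$. Let $t_*=\min(t_1,\dots,t_p)$, with $t_*=1$ if $p=0$, and let $a(v)=\theta^{I(v\ge t_0)}$. The distribution of the data is determined by
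$$m(t)=E(Y\mid T=t)=b+\frac{\sigma(t)}8+\int_0^{t_*}a(v)\Big\{\pi+\kappa\int_0^h\chi(z/h)\,a(v-z)\,dz\Big\}dv.\tag{C.1}$$
We use $\kappa\ne0$ only when $p\ge1$. In that case, adopting all interventions at time $x$ prevents any later contact, so the contact at $x$ has no consequence. Since $\int\chi=1$, every model below has $\Gamma^L=\pi+\kappa h$.

**Proof of (i).** Take $\kappa=0$.

For $p=0$, choose $\sigma=0$, $\pi=1/\{8(1-\theta)\}$ and $b=1/2-\pi\theta$. Then (c′) holds, and $m(t)=1/2+t_0/8$ for every $\theta\in[0,1/2]$.

For $p\ge1$ and $p\alpha\le1$, let $r(t)=(t_*-t_0)_+$, and let $\bar r$ be its integral. Choose
$$\pi=1/8,\qquad\sigma=(1-\theta)(r-\bar r),\qquad b=1/2+(1-\theta)\bar r/8 .$$
Then $m(t)=1/2+t_*/8$ for every $\theta$. The first inequality in (c) holds with $L=2$. For the second, the representation $r(t)=\int_{t_0}^1\prod_{k=1}^pI(t_k>u)\,du$ gives
$$|\delta_1\cdots\delta_pr|\le\min_{1\le k\le p}|t_k-t_k'|\le\prod_{k=1}^p|t_k-t_k'|^{1/p}\le\prod_{k=1}^p|t_k-t_k'|^\alpha .$$

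For the last claim, take $p=1$, $\pi=1/\{16(1-\theta)\}$, $\sigma(t)=-8\pi(t_1-1/2)$ and $b=(1-\pi)/2$. Then $f$ is linear, and $m(t)=1/2-(t_1-t_0)_+/16$ for every $\theta\in[0,1/2]$.

**Proof of the lower bound in (ii).** Let $h=n^{-1/(p+4)}$ and $\kappa_1=1/100$. We compare two models, both with $\Gamma^L=1/8$:

- Model 0 has $\theta=1/2-2\kappa_1h$, $\pi=1/8$, $\kappa=0$, $\sigma=0$ and $b=1/2$.
- Model 1 has $\theta=1/2$, $\pi=1/8-\kappa_1h$ and $\kappa=\kappa_1$. Its $\sigma$ and $b$ are chosen below.

For $v<t_0$, the integrand in (C.1) is $1/8$ in both models. For $v\ge t_0$, put $y=(v-t_0)/h$. The integrand is then $1/16-\kappa_1h/4$ in Model 0. In Model 1, it is the same value plus $(\kappa_1h/4)\int_y^\infty\chi$. On $[0,1]$, we have $\int_y^\infty\chi=(1-y)(1-3y)$, which is the derivative of $y(1-y)^2$. With $\varphi(y)=y(1-y)^2I(0\le y\le1)$, it follows that
$$m_1(t)-m_0(t)=b-\frac12+\frac{\sigma(t)}8+\frac{\kappa_1h^2}4\,\varphi\Big(\frac{t_*-t_0}h\Big).$$

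For $p=1$, take $\sigma=0$ and $b=1/2$. Then (c′) holds, and $m_1-m_0$ is supported on a set of volume at most $h$.

For $p=2$, let $\omega(y)=3y^2-2y^3$ on $[0,1]$, extended by $0$ on the left and by $1$ on the right. Define
$$r(t)=\frac{\kappa_1h^2}4\Big\{\varphi\Big(\frac{t_1-t_0}h\Big)\omega\Big(\frac{t_2-t_1}h\Big)+\varphi\Big(\frac{t_2-t_0}h\Big)\omega\Big(\frac{t_1-t_2}h\Big)\Big\}.$$
Take $\sigma=-8(r-\bar r)$ and $b=1/2-\bar r$, where $\bar r$ is the integral of $r$.

We have $|\varphi|\le4/27$ and $|\omega'|\le3/2$, and the Lipschitz constants of $\varphi$ and $\omega'$ are $1$ and $6$. The $t_2$-derivative of the first product in braces is therefore $(3/h^2)$-Lipschitz in $t_1$, and the second product is symmetric to it. Hence $|\delta_1\delta_2\sigma|\le12\kappa_1|t_1-t_1'||t_2-t_2'|$. Also, $\sigma$ is $1$-Lipschitz in the maximum norm. So (c) holds with $\alpha=1$ and $L=2$. Moreover,
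$$m_1(t)-m_0(t)=\frac{\kappa_1h^2}4\,\varphi\Big(\frac{t_*-t_0}h\Big)\Big\{1-\omega\Big(\frac{|t_1-t_2|}h\Big)\Big\},$$
which is supported on a set of volume at most $2h^2$.

In both cases $1/2\le m_0\le5/8$ and $|m_1-m_0|\le\kappa_1h^2/4$. The Kullback–Leibler divergence between the two samples is thus at most
$$n\int\frac{(m_1-m_0)^2}{m_0(1-m_0)}\le\kappa_1^2nh^{p+4}=\kappa_1^2 .$$
By Pinsker's inequality, their total variation distance is below $1/2$. The two values of $\theta$ differ by $2\kappa_1h$. Le Cam's two-point argument (Tsybakov, 2009, Chapter 2) now shows that the average of the two risks of any estimator is at least $(2\kappa_1h)^2/8$, which has order $n^{-2/(p+4)}$.

**Proof of the upper bound in (ii).** Here $\nu=1$. By independence, (A.1) and the bounds on $g^L$, we have $\operatorname{Var}(D^L)\le C/(nh^{p+2})$. Theorem 1 and Chebyshev's inequality then give, for large $n$,
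$$P\big[D^L<1/\{8(p+1)\}\big]\le C/(nh^{p+2}).$$
On this event the truncated estimator has error at most one. Off it, the error is at most $8(p+1)|D^E-\theta D^L|$. Theorem 2(i) completes the proof. $\square$

## Appendix D: Proofs of Theorem 4 and Proposition 1

**Proof of Theorem 4.** Condition on the exogenous quantities of a region. The four date pairs in (1) give the same infection rate on every day except $s$. The value $N_i(s+1)$ is linear in $a_i(s)$, and all later infections are linear in the infections up to day $s+1$. The conditional mean of $Y_i$ is therefore $A_i+B_i\mu$, where $\mu$ is the multiplier on day $s$ and $(A_i,B_i)$ is common to the four pairs.

For the pairs $(s,s+1)$, $(s,s)$, $(s+1,s+1)$ and $(s+1,s)$, the multiplier is $\theta$, $\theta\theta_{1i}$, $1$ and $\theta_{1i}$, respectively. Both sides of (1) thus equal $\theta E\{B_i(1-\theta_{1i})\}$.

Under sequential ignorability and positivity, weighting by the inverse of the product of the adoption probabilities along the observed path is unbiased for $m(t_0,t_1)$, by the g-formula (Robins, 1986). The estimator is a ratio of two means of independent and identically distributed variables with finite variance. The central limit theorem and the delta method give the result. $\square$

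**Proof of Proposition 1.** Fix $s$, and consider the signed measure
$$\Psi(dt)=\big[I\{t_0\in J_1(s)\}-\theta I\{t_0\in J_4(s)\}\big]\psi_s(t_1)\psi_s(t_2)\,dt .$$
It integrates $1,t_0,t_1,t_2$ to zero, because it has two factors $\psi_s$ of integral zero.

It also integrates $a_t(u)$ to zero for every $u$. This integral factorizes over the three dates. If $u\notin J_2(s)\cup J_3(s)$, the probe factors vanish. Otherwise the target factor is $h\theta-\theta h=0$. Hence $\Psi$ annihilates every continuous affine functional of $(a_t,t)$.

On the support of $\Psi$, the points $(a_t,t)$ form a set of diameter $O(h)$ in $L^1\times\mathbb R^3$. The total variation of $\Psi$ is at most $8h^3$. Taylor's formula gives $|\int F(a_t,t)\,\Psi(dt)|=O(Lh^5)$. Dividing by $h^4$ and integrating over $s$ gives $|E(D^E-\theta D^L)|=O(Lh)$. By independence and (B.1), the variance is $O\{L/(nh^4)\}$. $\square$
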